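# Exact Smearing Laws and the Loss of Superfluidity in the Disordered Holographic Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the onset of superconductivity in a holographic superconductor with a random chemical potential, by rigorous estimates on the nonlinear bulk equations. For bounded, short-range disorder along $d=1,2$ directions, the condensate of an infinite sample vanishes as $\exp[-A(T_c-T)^{-\nu}]$ with $\nu=d/2$, times a slowly varying factor in the exponent that the disorder distribution fixes. We obtain $A$ exactly. For noise made of $N$ Fourier modes, where simulations suggested $\nu=1.03\pm0.02$, the asymptotic law is instead $(T_c-T)^{N/2}$. For $d=1$ the superfluid density along the disorder is zero in a whole interval below $T_c$. For dilute binary disorder we locate exactly the sharp transition at which it appears, and show that it grows linearly there.

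---

**Introduction:** Quenched disorder can change the character of a phase transition through regions that are arbitrarily rare. If such regions can order on their own, the transition is smeared and the order parameter acquires an exponentially small tail. Optimal fluctuation arguments in the spirit of Lifshitz [1] predict the form of this tail [2], and rare regions also raise the mean-field critical temperature of BCS superconductors [3]. In randomly layered superfluids, scaling and renormalization group arguments further predict a phase with order but no stiffness across the layers [4,5].

Holographic superconductors [6] allow these questions to be posed at strong coupling. A noisy chemical potential was introduced in [7]. Areán, Pando Zayas, Salazar Landea and Scardicchio [8] then found numerically that the condensate breaks into islands and that the superfluid density decays with the disorder. They fitted the averaged condensate to $\exp(-A|T-T_c|^{-\nu})$ with $\nu=1.03\pm0.02$. Later work includes numerical evidence of smearing in a holographic Weyl semimetal [9], and perturbative and variational estimates of the pairing onset with screened impurities [10]. To our knowledge, no smearing law has been derived from the bulk equations.

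In this paper we derive it for the model of [8]. With $t=1-T/T_c$, we prove the following.

- In an infinite sample with independent disorder, $\nu=d/2$, and the amplitude is given by the clean coherence length (Theorem 2).
- In the ensemble simulated in [8], the averaged condensate vanishes as $t^{N/2}$. The fitted form is therefore not the asymptotic one (Theorem 3).
- For $d=1$, superflow along the disorder is lost strictly below $T_c$. For dilute binary disorder this happens at a temperature that we determine exactly (Theorem 1).

The value $d/2$ is the one expected from the heuristic theory of [2], and the linear onset of the stiffness was predicted for layered XY models in [4]. Sharp Lifshitz tails are known for linear Schrödinger operators [11–13]. The new step is to control the nonlinear holographic system, in which the condensate screens the field that creates it.

**Disordered holographic superconductor:** We consider a Maxwell field and a charged scalar of mass squared $-2$, in the probe limit, on the planar Schwarzschild-$AdS_4$ background with blackening factor $f=1-z^3$. The chemical potential depends on $d=1$ or $2$ boundary coordinates, denoted $x$, with period $L$. Setting $\Psi=zu$ and $A_t=(1-z)h$, the static equations of [8] become

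$$H_0u=g\,h^2u,\qquad H_0=-\partial_zf\partial_z+z-\nabla^2,\qquad g=\frac{1-z}{1+z+z^2},\tag{1}$$

$$\mathcal Dh=2u^2h,\qquad \mathcal D=f\partial_z^2-2(1+z+z^2)\partial_z+\nabla^2 .\tag{2}$$

The boundary conditions are $u(x,0)=0$ and $h(x,0)=\mu(x)=\mu_0m(x)>0$, with regularity at $z=1$. The condensate is $\mathcal O(x)=\partial_zu(x,0)$. As in [8], the profile $m$ is fixed in horizon units, so that $T\propto1/\mu_0$.

In the coordinate $r=\int_z^1f^{-1/2}dz$, the radial parts of $-H_0$ and $\mathcal D$ start as $\partial_r^2+r^{-1}\partial_r$ and $\partial_r^2+3r^{-1}\partial_r$. They are smooth elliptic operators acting on radial functions on a two- and a four-dimensional ball. The horizon is thus an interior point, and maximum principles and Harnack inequalities hold across it.

The normal state has $u=0$ and $h=h_0$, with $\mathcal Dh_0=0$. Its stability is governed by

$$H=H_0-g\,h_0^2 .$$

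For constant $\mu$, the radial operator $-\partial_zf\partial_z+z-\mu^2g$ has a normalized ground state $\varphi_\mu(z)>0$ with eigenvalue $e(\mu)$. Since $e'(\mu)=-2\mu\int g\varphi_\mu^2dz<0$, this eigenvalue has a single zero, the clean critical value $\mu_c$. For $\mu_0>\mu_c$ we define the coherence length $\xi$ by

$$\xi^{-2}=-e(\mu_0)=\frac{1-\mu_c/\mu_0}{\xi_0^2}\,[1+o(1)],\qquad \xi_0^{-2}=2\mu_c^2\int_0^1g\,\varphi_{\mu_c}^2\,dz ,\tag{3}$$

where $o(1)$ refers to $\mu_0\to\mu_c$.

We study two kinds of noise. The *lattice ensemble* is

$$m(x)=\sum_{j}m_j\,\chi(x/a-j),\qquad j\in\mathbb Z^d \bmod L/a .\tag{4}$$

Here $\chi\ge0$ is smooth and compactly supported, with $\sum_j\chi(x-j)=1$. The $m_j\in(0,1]$ are independent, identically distributed and not constant, and $1$ is the upper edge of their distribution. The edge is described by

$$\ell(s)=-\ln\mathbb P(m_j\ge1-s),\tag{5}$$

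which is bounded below by a positive constant for small $s$. In this ensemble $T_c$ corresponds to $\mu_0=\mu_c$.

The *$N$-mode ensemble* is that of [8], with $d=1$, fixed $L=2\pi/k_0$ and independent uniform phases:

$$m(x)=1+\frac w{25}\sum_{n=1}^N\cos(nk_0x+\delta_n),\qquad 0<Nw<25 .\tag{6}$$

We write $\langle\cdot\rangle$ for the spatial average and $(\cdot,\cdot)$ for the scalar product with measure $dz\,d^dx$. The constants $c,C>0$ do not depend on the sample, or on $\mu_0$ in a compact range. In the lattice ensemble they do not depend on $L$. The notation $X\asymp Y$ means $cY\le X\le CY$. Statements about $L\to\infty$ hold at fixed $T$, with probability tending to one.

**The order parameter and superconducting islands:** The superconducting state is well defined for every sample.

**Proposition.** *Eqs. (1,2) have a solution with $u>0$ if and only if $H$ has a negative eigenvalue. This solution is unique.*

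We always work with this solution, and set $u=0$ when it does not exist. It satisfies $0<h\le h_0\le\max\mu$ and

$$u(x,z)\asymp z\,\mathcal O(x),\qquad \mathcal O(x)\le Ce^{C|x-y|}\mathcal O(y),\tag{7}$$

$$\mathcal O(x)\le C.\tag{8}$$

The gauge field responds locally. If $v$ is bounded and regular, with $\mathcal Dv\ge-s(x)$ and $v(x,0)\le s(x)$ for some $s\ge0$, then

$$v(x,z)\le C\sup_y e^{-|x-y|/4}s(y).\tag{9}$$

These facts are proved in the supporting material. Applying (9) to $h_0-h$ bounds the screening by the condensate:

$$0\le h_0-h\le C\sup_ye^{-|x-y|/4}\,\mathcal O(y)^2 .\tag{10}$$

We can now reduce the formation of islands to a linear problem.

**Lemma 1.** *Let $0<\eta\le1$.*

*(i) If a normalized $v$, supported over a region $B$, has $(v,Hv)\le-\eta$, then $\mathcal O(y)\ge c\sqrt\eta$ at some $y$ within distance $4\ln(C/\eta)$ of $B$.*

*(ii) If $H\ge\eta$ on functions supported over the ball $B_R(x)$, with $R\ge1$, then $\mathcal O(x)\le CR^{d/2}e^{-\sqrt\eta R/2}$.*

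*Proof.* (i) The Proposition gives $u>0$. The operator $H_0-gh^2$ has the positive zero mode $u$, so it is nonnegative. Hence

$$\eta\le\int g\,(h_0^2-h^2)\,v^2\le C\sup_ye^{-{\rm dist}(y,B)/4}\,\mathcal O(y)^2 .$$

At a maximizing $y$ we have $\mathcal O(y)^2\ge c\eta$, and (8) bounds its distance from $B$.

(ii) We use Agmon's method [14]. Let $\gamma=\sqrt\eta/2$ and $F(y)=(e^{\gamma(R-|y-x|)}-1)_+$. Since $H\le H_0-gh^2$,

$$\eta\int F^2u^2\le\big(Fu,(H_0-gh^2)Fu\big)=\int|\nabla F|^2u^2\le\frac\eta2\int_{B_R}(F^2+1)\,u^2 .$$

Thus $\int F^2u^2\le CR^d$. For $\gamma R\ge2$ we have $F\ge ce^{\gamma R}$ on $B_1(x)$, and (7) gives the claim. For $\gamma R<2$ it follows from (8). ∎

Close to $T_c$ the islands are rare. Let $\Omega_d$ be the volume of the ball whose lowest Dirichlet eigenvalue is $1$. Explicitly, $\Omega_1=\pi$ and $\Omega_2=\pi j_0^2$, where $j_0$ is the first zero of the Bessel function $J_0$. Let $S(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$.

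**Lemma 2.** *In the lattice ensemble, fix a small $\theta>0$. There are constants $K,M,C$ such that for small $t$ the following holds. To each cube of side $K\xi$ one can attach an event, called resonance, which is increasing in the $m_j$ of that cube and independent of the others. A ball $B_R(x)$ has a covering by at most $C(1+R/\xi)^d$ such cubes, and if none of them is resonant then*

$$\mathcal O(x)\le CR^{d/2}\exp\!\big(-\sqrt{\theta/8}\;R/\xi\big).\tag{11}$$

*The probability of resonance is at most*

$$P_t=C\exp\Big\{-(1-2\theta)\,\Omega_d\,(\xi/a)^d\,\big[(1-\theta)\,\ell(Mt)-S(\theta)\big]\Big\}.\tag{12}$$

The proof is in the supporting material.

**Conductivities:** We take $d=1$ and study the superfluid density $n_s$, defined as the static London response to a uniform boundary vector potential. Let $b_\mu$ be the perturbation of the gauge field minus the gradient of the scalar's phase. At zero frequency, the fluctuation equations of [8] for these fields are the Euler–Lagrange equations of

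$$n_s=\inf_b\Big\langle\int_0^1dz\,\big[f(\partial_zb_x-\partial_xb_z)^2+2u^2(fb_z^2+b_x^2)\big]\Big\rangle,\qquad\langle b_x(x,0)\rangle=1 .\tag{13}$$

The density $n_s^y$ along the homogeneous direction is defined in the same way, with integrand $f(\partial_zb_y)^2+(\partial_xb_y)^2+2u^2b_y^2$ and $b_y(x,0)=1$.

The sharpest result concerns binary disorder, where $m_j=1$ (a strong site) with probability $p$, and $m_j=m_-<1$ otherwise. The weak background alone condenses at $T_-=m_-T_c$. Above $T_-$ the scalar decays in it at the rate

$$\kappa(T)=\sqrt{e(m_-\mu_0)},$$

which increases smoothly with $T$.

Let $T_1\le T_c$ be the temperature below which a single strong site in an infinite weak background gives $H$ negative spectrum. At $T_-$, a trial function $\varphi_{\mu_c}(z)U(x/R)$ with $U(0)=1$ has $(v,Hv)\le C/R-c$. This is negative for large $R$, so $T_1>T_-$. We set $p_1=1-e^{-a\kappa(T_1)}>0$.

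**Theorem 1.** *(a) Every sample with a condensate satisfies*

$$n_s\asymp\langle\mathcal O^{-2}\rangle^{-1},\qquad n_s^y\asymp\langle\mathcal O^2\rangle .\tag{14}$$

*(b) For every lattice ensemble there is $t_0>0$ such that $n_s\to0$ as $L\to\infty$ whenever $0<t<t_0$.*

*(c) For binary disorder with $p<p_1$, define $T_s\in(T_-,T_1)$ by*

$$a\,\kappa(T_s)=-\ln(1-p).\tag{15}$$

*As $L\to\infty$, $n_s\to0$ for $T_s\le T<T_c$, while $n_s$ stays positive for $T_-<T<T_s$. Just below $T_s$ one has $n_s\asymp T_s-T$.*

*Proof.* (a) The choice $b_z=0$, $b_x=\mathcal O^{-2}/\langle\mathcal O^{-2}\rangle$ gives the upper bound on $n_s$. This is the analogue of Leggett's bound [15].

For the converse, let $\mathcal E$ be the value of the functional at any admissible $b$, and let $F=\partial_zb_x-\partial_xb_z$. Periodicity gives $1=\langle b_x(x,z)\rangle-\int_0^z\langle F\rangle dz'$. We average this over $z\in[\frac14,\frac12]$ and use the Cauchy–Schwarz inequality with (7):

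$$1\le C\big(\langle\mathcal O^{-2}\rangle^{1/2}+1\big)\,\mathcal E^{1/2}.$$

By (8) this gives $\mathcal E\ge c/\langle\mathcal O^{-2}\rangle$. For $n_s^y$, the upper bound follows from $b_y=1$, and the lower bound from the same estimate applied at each $x$.

(b) Fix $\theta$ in Lemma 2. By the Harris inequality [16], decreasing events of independent variables are positively correlated. The probability that no cube covering $B_R(x)$ is resonant is therefore at least $(1-P_t)^{C(1+R/\xi)}$. This event involves finitely many sites, so the law of large numbers applies to its lattice translates. With (7) and (11), as $L\to\infty$,

$$\langle\mathcal O^{-2}\rangle\ge cR^{-1}\exp\!\big(\sqrt{\theta/2}\,R/\xi\big)\,(1-P_t)^{C(1+R/\xi)} .$$

Since $P_t\to0$ as $t\to0$, the right side is unbounded in $R$ for all small $t$. Now use (14).

(c) Consider two consecutive strong sites a distance $na$ apart, and let $s(x)$ be the distance to the nearer one. We show in the supporting material that between them

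$$\mathcal O\le Ce^{-\kappa s}\quad(T>T_-),\qquad\mathcal O\ge ce^{-\kappa s}\quad(T_-<T<T_1).\tag{16}$$

The constants are independent of $n$ and locally uniform in $T$. Such a gap thus contributes at least $ce^{\kappa an}$ to $\int\mathcal O^{-2}dx$, and at most $Ce^{\kappa an}$ when $T<T_1$.

The gap lengths are independent, with distribution $p(1-p)^{n-1}$. By the law of large numbers, $\langle\mathcal O^{-2}\rangle$ diverges with $L$ if $(1-p)e^{\kappa a}\ge1$, that is, if $T\ge T_s$. For $T<T_s$,

$$n_s^{-1}\asymp\sum_{n\ge0}\big[(1-p)e^{\kappa a}\big]^n=\frac1{1-(1-p)e^{\kappa a}} .$$

Since $\kappa'(T_s)>0$, the linear law follows. ∎

**Smeared phase transition:** We now turn to the order parameter near $T_c$. In the lattice ensemble there is no condensate for $T\ge T_c$, because $H\ge e(\mu_0)\ge0$.

We assume that $\ell$ is slowly varying, meaning that $\ell(\lambda s)/\ell(s)\to1$ as $s\to0$ for every $\lambda>0$. If $m_j=1$ with probability $p>0$, then $\ell\to|\ln p|$. If the distribution has a power-law edge, then $\ell$ grows in proportion to $|\ln s|$. Both cases are included.

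**Theorem 2.** *In the lattice ensemble, for every $q>0$, as $L\to\infty$ and then $t\to0^+$,*

$$\boxed{\;\ln\langle\mathcal O^q\rangle=-\,\Omega_d\Big(\frac{\xi_0}a\Big)^{d}\,\frac{\ell(t)}{t^{d/2}}\,\big[1+o(1)\big].\;}\tag{17}$$

*The same law holds for the logarithm of the disorder average of $\langle\mathcal O^q\rangle$.*

For binary disorder this reads

$$\ln\langle\mathcal O\rangle\simeq-\frac{\pi\xi_0|\ln p|}{a\,\sqrt t}\quad(d=1),\qquad\ln\langle\mathcal O\rangle\simeq-\frac{\pi j_0^2\,\xi_0^2|\ln p|}{a^2\,t}\quad(d=2).$$

The amplitude depends neither on $m_-$ nor on the shape $\chi$. By (14), $n_s^y$ follows the $d=1$ law as well.

*Proof.* For the upper bound we use Lemma 2 with $R=t^{-2}$. The probability that some cube covering $B_R(x)$ is resonant is at most $Ct^{-2d}P_t$, and on that event we use (8). Otherwise (11) applies. By the law of large numbers,

$$\langle\mathcal O^q\rangle\le Ct^{-2d}P_t+Ce^{-c\,t^{-3/2}} .$$

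A slowly varying function grows more slowly than any power, so the last term is negligible for $d\le2$. We insert (3) and (12), and let $t\to0$ and then $\theta\to0$.

For the lower bound, take a ball $B$ of volume $(1+\theta)\Omega_d\xi^d$, with normalized Dirichlet ground state $U$. Suppose that every site within distance $\sqrt\xi$ of $B$ has $m_j\ge1-\theta't$. This has probability

$$P_t'=\exp\big\{-[1+\theta+o(1)]\,\Omega_d\,(\xi/a)^d\,\ell(\theta't)\big\}.$$

Applying (9) to $\mu_0(1-\theta't)-h_0$ gives $\mu_0-h_0\le\mu_0\theta't+Ce^{-\sqrt\xi/4}$ over $B$. The function $v=\varphi_{\mu_0}U$ then has

$$(v,Hv)\le-\xi^{-2}\big[1-(1+\theta)^{-2/d}\big]+C\theta't+Ce^{-\sqrt\xi/4}\le-ct ,$$

provided that $\theta'$ is small compared with $\theta$, and $t$ is small.

By Lemma 1(i) and (7), $\mathcal O\ge c\sqrt t$ on a unit ball within distance $C|\ln t|$ of $B$. We divide the sample into cubes of side $C\xi$ and place one such $B$ at the center of each. The law of large numbers gives

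$$\langle\mathcal O^q\rangle\ge c\,t^{q/2}\,\xi^{-d}\,P'_t .$$

Letting $t\to0$ and then $\theta\to0$ matches the upper bound. Both estimates also hold in expectation. ∎

The $N$-mode ensemble behaves differently, because its disorder has finitely many degrees of freedom.

**Theorem 3.** *In the ensemble (6), the highest critical temperature $T_c$ is attained exactly when the phases are aligned, $\delta_n=n\delta_1$ modulo $2\pi$. As $t\to0^+$, the disorder-averaged condensate obeys*

$$\overline{\langle\mathcal O\rangle}\asymp t^{N/2}.\tag{18}$$

*Proof.* Write $h_0=\mu_0\hat h$ and define

$$\Lambda(\delta)=\max\Big\{\int g\,\hat h^2|v|^2\;:\;(v,H_0v)=1\Big\},\qquad\Sigma=\mu_0^2\Lambda(\delta)-1 .$$

A sample condenses precisely when $\Sigma>0$. We first show that in this case

$$\langle\mathcal O\rangle\asymp\sqrt\Sigma .\tag{19}$$

Since $L$ is fixed, (7) gives $\mathcal O(x)\asymp\langle\mathcal O\rangle$. The lower bound is then Lemma 1(i), applied to the normalized maximizer, for which $\eta\ge c\Sigma$.

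For the upper bound, (2), (8) and the maximum principle give $h\ge c$. Hence $-\mathcal D(h_0-h)\ge cz^2\langle\mathcal O\rangle^2$, and so $h_0-h\ge c\langle\mathcal O\rangle^2$ for $z\in[\frac14,\frac34]$. Therefore

$$c\,\langle\mathcal O\rangle^2\|u\|^2\le\int g\,(h_0^2-h^2)\,u^2=-(u,Hu)\le\Sigma\,(u,H_0u)\le C\,\Sigma\,\|u\|^2 ,$$

which proves (19).

By translation invariance, $\Lambda$ depends only on the $N-1$ angles $\vartheta_n=\delta_n-n\delta_1\in(-\pi,\pi]$, $n\ge2$. These are independent and uniform. We prove in the supporting material that

$$\Lambda(0)-\Lambda(\delta)\asymp|\vartheta|^2 .\tag{20}$$

Thus $T_c$ corresponds to $\mu_0^2\Lambda(0)=1$. For small $t$ we have $ct-C|\vartheta|^2\le\Sigma\le Ct-c|\vartheta|^2$, and

$$\overline{\langle\mathcal O\rangle}\asymp\int d^{N-1}\vartheta\;\big(t-|\vartheta|^2\big)_+^{1/2}\asymp t^{N/2}.\qquad∎$$

Most simulations in [8] use $N=10$, and the fits use $w\le0.4$. These values satisfy (6), so the exact asymptotic law for them is $t^5$. The value $\nu\approx1.03$ must be read as an effective exponent over the fitted range of temperatures. We do not derive that effective value.

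**Conclusions**

*Superconducting islands in holography:* Screening by the condensate fixes the height of an island. Whether the island exists is decided by the linear operator $H$, and Lemma 1 makes this quantitative, uniformly in the size of the sample.

*The smeared transition:* In an infinite sample the condensate has an essential singularity, with exponent $1/2$ for layered disorder and $1$ for planar disorder, and with the amplitude (17). With finitely many random modes it follows a power law, whose exponent $N/2$ reduces to the mean-field value at $N=1$.

*Two transitions:* For layered disorder, the onset of the condensate and the onset of superflow along $x$ are distinct. Between them the system is a superfluid along the layers and has no stiffness across them. This establishes in a holographic model the intermediate phase proposed in [4,5].

*Future directions:* Our results assume the probe limit and a bounded, positive chemical potential. They do not cover Gaussian noise, and we have not computed the dissipative conductivity. The position of $T_s$ for general distributions, and the superfluid density for $d=2$, remain open.

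## Supporting material

**Existence and uniqueness:** For $\phi=(1-z)h$ with $\phi(x,0)=\mu$ and $\phi(x,1)=0$, define

$$\mathcal M_u[\phi]=\int\Big[\tfrac12(\partial_z\phi)^2+\frac{|\nabla\phi|^2}{2f}+\frac{u^2\phi^2}f\Big],\qquad\mathcal F[u]=(u,H_0u)-\min_\phi\mathcal M_u[\phi].$$

The functional $\mathcal M_u$ is strictly convex, and its minimizer solves (2). The maximum principle gives $0<h\le h_0\le\max\mu$. Hence $\min\mathcal M_u$ is continuous under $L^2$ convergence of $u$.

The trial field $\phi=\mu(x)(1-z/\epsilon)_+$ gives

$$\min\mathcal M_u\le C_\epsilon+C\int_{z<\epsilon}u^2\le C_\epsilon+C\epsilon^2(u,H_0u).$$

So $\mathcal F$ is coercive, and by compact embedding it has a minimizer $u\ge0$. This minimizer solves (1), and is smooth by elliptic regularity.

Moreover, $\mathcal F[\epsilon v]-\mathcal F[0]=\epsilon^2(v,Hv)+o(\epsilon^2)$. If $H$ has a negative eigenvalue, the minimizer is therefore nonzero, and it is positive by the strong maximum principle. Conversely, a solution with $u>0$ has $h<h_0$ for $z>0$, so $(u,Hu)<0$.

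Uniqueness follows from a variant of the Brezis–Oswald argument [17]. Given two positive solutions, both operators $H_0-gh_i^2$ are nonnegative. Testing each on the other solution and adding gives

$$\int g\,(h_1^2-h_2^2)(u_1^2-u_2^2)\ge0 .$$

Adding the inequalities $\mathcal M_{u_1}[\phi_1]\le\mathcal M_{u_1}[\phi_2]$ and $\mathcal M_{u_2}[\phi_2]\le\mathcal M_{u_2}[\phi_1]$ gives the opposite sign, strictly unless $h_1=h_2$. Hence $h_1=h_2$, and (2) gives $u_1=u_2$.

**Local estimates:** We regard periodic fields as functions on $\mathbb R^d$. We use the interior and boundary Harnack inequalities, together with the Hopf lemma, in the following form [18,19]. Consider a positive solution of a uniformly elliptic equation with smooth derivative terms and a bounded potential, vanishing on a smooth boundary. Locally it is comparable to the distance from that boundary times its value at a fixed interior point, with constants that depend only on the geometry and the coefficient bounds. Since $0\le gh^2\le C$, this gives (7).

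To prove (8), let $\rho\ge0$ be a smooth bump function centered at $x_0$. Eq. (2) is equivalent to $f\partial_z^2\phi+\nabla^2\phi=2u^2\phi$. We multiply by $z\rho$ and move the derivatives off the bounded function $\phi$. The only boundary term is $\int\rho\mu$, so $\int\rho z\,u^2\phi\le C$. By Cauchy–Schwarz, $\int\rho z\,u\phi\le C$.

Next we multiply (1) by $z\rho$, and use $(-\partial_zf\partial_z+z)z=4z^2$ and $gh^2\le C\phi$. With $P(x_0)=\int\rho\,zu$, we obtain

$$4\int\rho\,z^2u-\nabla^2P(x_0)\le C .$$

At a maximum of $P$ we have $\nabla^2P\le0$, so $\int\rho z^2u\le C$ there. By (7), both this integral and $P$ are comparable to $\mathcal O(x_0)$, which proves (8).

To prove (9), fix $x$ and set $\omega(y)=\exp(\frac14\sqrt{1+|y-x|^2})$. For $d\le2$ we have $\nabla^2\omega\le\frac9{16}\omega$, so

$$\mathcal D[(1+z)\omega]\le-\tfrac12\omega .$$

For any $\lambda>\sup(s/\omega)$, the function $v-2\lambda(1+z)\omega$ is a subsolution that is negative at $z=0$ and at infinity. It is therefore nonpositive, and evaluating it at $y=x$ gives (9).

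**Probability of an island:** Here we prove Lemma 2. After a reduction to $d$ dimensions, we use the coarse-graining strategy known from Lifshitz tails [11–13].

*Reduction.* By linearity, $\mu_0-h_0$ is a sum over sites of $\mu_0(1-m_j)$ times a positive solution of $\mathcal Dv=0$. Over the lattice cell $j$ and for $z\in[\frac14,\frac34]$, this gives

$$g(\mu_0^2-h_0^2)\ge c'(1-m_j).$$

Let $\Gamma$ be a lower bound on the spectral gap of the radial operator near $\mu_c$. We may take $c'\le\Gamma/2$. Decompose $v=\varphi_{\mu_0}U(x)+v_\perp$, with $v_\perp$ orthogonal to $\varphi_{\mu_0}$ at each $x$. Using $v^2\ge\frac12\varphi_{\mu_0}^2U^2-v_\perp^2$, we find

$$(v,Hv)\ge\int\big(|\nabla U|^2+VU^2\big)\,d^dx+\frac\Gamma2\|v_\perp\|^2-\xi^{-2}\|v\|^2,$$

where $V=c_1(1-m_j)$ on cell $j$, with $c_1>0$.

We call a cube *resonant* if $-\nabla^2+V$ has a Dirichlet eigenvalue below $(1+\theta)\xi^{-2}$ on it. For small $t$, a nonresonant cube has $H\ge\theta\xi^{-2}$ on functions supported over it.

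Take a partition of unity $\sum_iJ_i^2=1$ subordinate to overlapping cubes of side $K\xi$, with $\sum_i|\nabla J_i|^2\le C(K\xi)^{-2}$. We have the identity

$$(v,Hv)=\sum_i(J_iv,HJ_iv)-\int\sum_i|\nabla J_i|^2v^2 .$$

For large $K$ it gives $H\ge\theta\xi^{-2}/2$ over any ball that meets only nonresonant cubes. Lemma 1(ii) then yields (11).

*Volume of a resonance.* Group the cells into cubic blocks of side approximately $\epsilon\xi$. A cell is *weak* if $1-m_j>Mt$. A block is *bad* if a fraction at least $\theta$ of its cells is weak, and *good* otherwise. On a bad block, the Poincaré inequality gives

$$\int U^2\le\frac C\theta\Big(\epsilon^2\xi^2\int|\nabla U|^2+\int_{\rm weak}U^2\Big).$$

Let $U\ge0$ be the normalized ground state of a resonant cube, extended by zero. Since $V\ge c_1Mt$ on weak cells and $\xi^{-2}\asymp t$, its weight on the bad blocks is at most

$$\sigma=C\theta^{-1}(\epsilon^2+M^{-1}).$$

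We can make $\sigma$ as small as we wish by choosing $\epsilon$ and $M$.

Let $G$ be the union of the good blocks that meet the cube, and put $W=(U-\sigma^{1/4}\xi^{-d/2})_+$. By Chebyshev's inequality, the set where $W>0$ has volume at most $|G|+\sigma^{1/2}\xi^d$. Also,

$$\|W\|\ge1-\sigma^{1/4}K^{d/2},\qquad\|\nabla W\|^2\le(1+\theta)\xi^{-2}.$$

The Faber–Krahn inequality states that $\|\nabla W\|^2\ge(\Omega_d/|\{W>0\}|)^{2/d}\|W\|^2$. For small $\sigma$ it implies

$$|G|\ge(1-2\theta)\,\Omega_d\,\xi^d .$$

*Counting.* A block of $n$ cells is good with probability at most

$$\binom n{\lfloor\theta n\rfloor}e^{-(1-\theta)n\,\ell(Mt)}\le e^{-n[(1-\theta)\ell(Mt)-S(\theta)]} .$$

The bracket is positive for small $\theta$ and $t$. Distinct blocks are independent. The number of blocks meeting the cube, and hence the number of possible sets $G$, is bounded independently of $t$. A union bound gives (12).

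**Condensate between two strong sites:** Here we prove (16). Let $\mu_-=m_-\mu_0$ and $U(x)=\int\varphi_{\mu_-}u\,dz$, so that $U\asymp\mathcal O$. Projecting (1) gives

$$U''=(\kappa^2+Q)\,U,\qquad Q=\frac1U\int\varphi_{\mu_-}\,g\,(\mu_-^2-h^2)\,u\,dz .$$

Inside the gap, (9) gives $h\le h_0\le\mu_-+Ce^{-s/4}$. Hence $Q\ge-Ce^{-\gamma s}$, where $\gamma=\min(\frac14,2\kappa)$.

Measure $x$ from the middle of the gap, and define

$$E=e^{-\gamma na/2}\cosh\gamma x,\qquad Y_\pm=(1\pm\beta E)\cosh\kappa x .$$

Then $\frac12e^{-\gamma s}\le E\le e^{-\gamma s}$, and

$$\pm\big(Y_\pm''-\kappa^2Y_\pm\big)=\beta\,\big[E''+2\kappa\tanh(\kappa x)E'\big]\cosh\kappa x\ge\beta\gamma^2E\cosh\kappa x .$$

Choose $\beta$ large. Then choose $s_0$, independent of $n$, so that $\beta E\le\frac12$ and $\kappa^2+Q>0$ for $s\ge s_0$. In that region $Y_-''\le(\kappa^2+Q)Y_-$. The maximum principle and (8) give $U\le Ce^{-\kappa s}$, which is the first bound in (16).

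Inserting this bound in (10) gives $h_0-h\le Ce^{-\gamma s}$. Since $h_0\ge\mu_-$, we obtain $Q\le Ce^{-\gamma s}$. After enlarging $\beta$ and $s_0$, we have $Y_+''\ge(\kappa^2+Q)Y_+$ for $s\ge s_0$.

For $T<T_1$, a single strong site admits a compactly supported trial function with $(v,Hv)<0$. Further strong sites only increase $h_0$, so the same function works at every strong site of the sample. By Lemma 1(i) and (7), $U\ge c$ for $s\le s_0$. Comparison with $Y_+$ gives the second bound in (16).

**Aligned phases:** Here we prove (20), using a quantitative form of rearrangement in Fourier space (see [20]). We may set $\delta_1=0$. The normal state is

$$\hat h=\sum_{|n|\le N}c_n(z)\,e^{i(nk_0x+\delta_n)},\qquad c_0=1,\quad\delta_0=0,\quad\delta_{-n}=-\delta_n ,$$

with $c_{-n}=c_n>0$ by the maximum principle.

The eigenvalue $\Lambda(\delta)$ is simple and has a positive maximizer $v=\sum_jv_j(z)e^{ijk_0x}$. Both depend smoothly on $\delta$. Write $v_j=|v_j|e^{i\alpha_j(z)}$ and define $\tilde v=\sum_j|v_j|e^{ijk_0x}$. Then $(\tilde v,H_0\tilde v)\le1$. Using $\tilde v$ as a trial function at $\delta=0$, Parseval's identity gives

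$$\Lambda(0)-\Lambda(\delta)\ge L\int dz\,g\sum_{l,n,n'}c_nc_{n'}|v_{l-n}||v_{l-n'}|\,\big[1-\cos(\delta_n+\alpha_{l-n}-\delta_{n'}-\alpha_{l-n'})\big].$$

Every term is nonnegative, so $\delta=0$ is a maximum. Smoothness then gives the upper bound in (20).

For the lower bound we keep only the terms $(l,n,n')=(n,n,0)$ and $(l,1,0)$, with $1\le n,l\le N$. Their angles combine as

$$\vartheta_n=(\delta_n+\alpha_0-\alpha_n)-\sum_{l=1}^n(\delta_1+\alpha_{l-1}-\alpha_l)\pmod{2\pi}.$$

It follows that

$$\Lambda(0)-\Lambda(\delta)\ge c\,|\vartheta|^2\min_{0\le j\le N,\;z\in[1/4,3/4]}|v_j(z)|^2 .\tag{21}$$

At $\delta=0$, $\tilde v$ is also a maximizer, so simplicity gives $v_j\ge0$, with $v_0>0$. The $j$th Fourier component of $\Lambda H_0v=g\hat h^2v$ has a source at least $2gc_1v_{j-1}$. By induction and the maximum principle, $v_j>0$ for all $j\ge0$ and $z>0$. By continuity, (21) gives the lower bound in (20) near $\vartheta=0$.

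Finally, suppose $\Lambda(\delta)=\Lambda(0)$ at some $\delta$. Then $\tilde v$ is the maximizer of the aligned problem, so the minimum in (21) is positive and $\vartheta=0$. The maximum is therefore unique, and compactness extends (20) to all $\vartheta$.
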